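\documentclass[12pt]{amsart}
\usepackage{times,amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\Hr}{\mathbb H}
\newcommand{\K}{\mathcal K}
\newcommand{\de}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\def\v{\varphi}
\def\Re{{\sf Re}\,}
\def\Im{{\sf Im}\,}
\def\dist{{\rm dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{Valiron's construction for all hyperbolic self-maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\v$ be a hyperbolic holomorphic self-map of the unit ball. Bracci,
Gentili and Poggi-Corradini proved that Valiron's renormalized iterates
converge if $\v$ has a special orbit and satisfies a K-limit condition at
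its Denjoy-Wolff point. We prove that they always converge, even in the
ball of an infinite-dimensional Hilbert space. Special orbits always exist
in finite dimension, but not in infinite dimension. We then extend the
construction to strongly pseudoconvex domains and to convex domains of
finite type. Finally, on an arbitrary complex manifold, we determine
exactly for which $\mu>1$ the equation $\Theta\circ f=\mu\Theta$ has a
holomorphic solution with positive real part.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The one-dimensional case}

Let $\phi$ be a holomorphic self-map of $\Hr:=\{z\in\C:\Re z>0\}$ with
$\lambda:=\inf \Re\phi(z)/\Re z>1$. Its iterates $\phi^{\circ n}$ tend to
$\infty$. Valiron \cite{Va} discovered that the quotients
$\phi^{\circ n}/\Re\phi^{\circ n}(1)$ converge to a map
$\sigma:\Hr\to\Hr$ satisfying $\sigma\circ\phi=\lambda\sigma$. No boundary
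regularity is required, and every other solution with values in $\Hr$ is a
positive multiple of $\sigma$ (see \cite{BP}).

\subsection{Valiron's method in higher dimensions}

Let $\B^N$ be the unit ball of $\C^N$. We allow $N=\infty$, in which case
$\C^N$ and $\C^{N-1}$ stand for infinite-dimensional Hilbert spaces. A
holomorphic map $\v:\B^N\to\B^N$ is {\sl hyperbolic}, with {\sl
Denjoy-Wolff point} $\tau\in\de\B^N$ and {\sl multiplier} $c$, if the best
constant $c$ in Julia's inequality
\[
\frac{|1-\la\v(\zeta),\tau\ra|^2}{1-\|\v(\zeta)\|^2}\le
c\,\frac{|1-\la\zeta,\tau\ra|^2}{1-\|\zeta\|^2},\qquad \zeta\in\B^N,
\]
is less than $1$. For finite $N$ this is the usual notion, and
$c=\liminf_{\zeta\to\tau}(1-\|\v(\zeta)\|)/(1-\|\zeta\|)$; see
\cite[\S8.5]{Ru}.

Take $\tau=(1,0)$. The Cayley transform
$\mathcal C(\zeta_1,\zeta')=(1+\zeta_1,\zeta')/(1-\zeta_1)$ maps the ball
onto the Siegel domain
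\[
\Hr^N:=\{(z,w)\in\C\times\C^{N-1}:\rho(z,w)>0\},\qquad
\rho(z,w):=\Re z-\|w\|^2 .
\]
The map $\phi:=\mathcal C\circ\v\circ\mathcal C^{-1}$ then satisfies
\begin{equation}\label{julia}
\lambda:=\inf_{\Hr^N}\frac{\rho\circ\phi}{\rho}=\frac1c>1.
\end{equation}
With $\pi_1(z,w):=z$, put
\begin{equation}\label{val}
\sigma_n:=\frac{\pi_1\circ\phi^{\circ n}}{x_n},\qquad
x_n:=\Re\pi_1(\phi^{\circ n}(1,0)).
\end{equation}
Following \cite{BGP}, the {\sl Valiron method works} if $\{\sigma_n\}$
converges uniformly on compacta. An orbit $\{(z_n,w_n)\}$ is {\sl special}
if $\|w_n\|^2/\Re z_n\to0$, that is, if the Kobayashi distance from
$(z_n,w_n)$ to $(z_n,0)$ tends to zero.

Bracci, Gentili and Poggi-Corradini \cite{BGP} proved that the method works
for finite $N$ under two assumptions:
\begin{enumerate}
\item some orbit is special;
\item $\pi_1(\phi(z,w))/z$ has a K-limit at $\infty$.
\end{enumerate}
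They observed that (2) can fail, and asked whether (1) can.

Later work has dealt with the {\sl existence} of a holomorphic solution
$\Theta:\B^N\to\Hr$ of the {\sl Valiron equation}
$\Theta\circ\v=\frac1c\Theta$. Jury \cite{Ju} found one for maps in the
Schur class. Through the theory of canonical models, Arosio and Bracci
\cite{AB} found one for univalent maps, and Arosio \cite{Ar} for all
hyperbolic maps in finite dimension. The polydisc was treated by Arosio and
Gumenyuk \cite{AG}. Canonical models on strongly convex and strongly
pseudoconvex domains were built by Altavilla, Arosio and Guerini
\cite{AAG}. These models are obtained from direct limits and by extracting
subsequences, and to our knowledge they have left the following open.

\begin{problem}
Does the sequence \eqref{val} converge for every hyperbolic map?
\end{problem}

The answer is yes.

\begin{maintheorem}
Let $1\le N\le\infty$ and let $\v:\B^N\to\B^N$ be a hyperbolic holomorphic
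map with multiplier $c$. Then the Valiron method works. If
$\sigma:=\lim\sigma_n$, then $\Theta:=\sigma\circ\mathcal C$ maps $\B^N$
into $\Hr$ and satisfies $\Theta\circ\v=\frac1c\Theta$.
\end{maintheorem}

The proof does not use the Julia-Wolff-Carath\'eodory theorem. It recovers
the first coordinate of an orbit from Kobayashi distances between orbits,
which converge because they are monotone.

The next result answers the question about (1), and shows that special
orbits govern uniqueness.

\begin{theorem}\label{special}
Let $N<\infty$, and let $\Sigma$ be the set of points of $\Hr^N$ whose
orbit under $\phi$ is special.
\begin{itemize}
\item[(i)] $\Sigma$ is a non-empty analytic set, and
$\bigcup_{n\ge0}\lambda^{-n}\sigma(\Sigma)=\Hr$.
\item[(ii)] If $\Theta:\Hr^N\to\Hr$ is holomorphic and
$\Theta\circ\phi=\lambda\Theta$, then $\Theta=a\sigma$ on $\Sigma$ for some
$a>0$.
\item[(iii)] All such $\Theta$ are multiples of $\sigma$ if and only if
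$\Sigma=\Hr^N$.
\end{itemize}
\end{theorem}

\subsection{Beyond the ball}\label{beyond}

Let $D\subset\C^N$ be a bounded domain, $2\le N<\infty$. Its Kobayashi
distance $k_D$ is normalized by $k_\D(0,r)=\tanh^{-1}r$. For a holomorphic
self-map $f$ of $D$ put
\[
\lambda(f):=\exp\Big(\lim_{n\to\infty}\frac2n\,k_D(Z,f^{\circ n}(Z))\Big).
\]
The limit exists by subadditivity and does not depend on $Z$. Up to
normalization it is the divergence rate of \cite{AB}, and in the ball
$\lambda(\v)=1/c$. We call $f$ hyperbolic if $\lambda(f)>1$.

Call $\xi\in\de D$ {\sl admissible} if there are a subdomain $D'\subset D$,
coinciding with $D$ near $\xi$, and holomorphic coordinates on a
neighborhood of $\overline{D'}$ in which $D'$ is a bounded convex domain,
either strongly convex with $C^2$ boundary, or of finite type with
$C^\infty$ boundary. By Narasimhan's lemma, every $C^2$ strongly
pseudoconvex point is admissible.

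By Yu's theorem (\cite{Yu}; see also \cite{AF}), or by Taylor's formula in
the strongly convex case, we can make an affine change of these coordinates
so that $\xi=0$, $D'\subset\{\Re z>0\}$, and $D'$ has a local defining
function, positive inside, of the form
\begin{equation}\label{normal}
\Re z-P(w)+o\Big(|z|+\sum_j|w_j|^{m_j}\Big).
\end{equation}
Here $P\ge0$ is a convex polynomial which vanishes identically on no
complex line through $0$, and $P(w)$ is multiplied by $t$ under the
dilations
\[
\delta_t(z,w):=(tz,\,t^{1/m_1}w_1,\dots,t^{1/m_{N-1}}w_{N-1}),\qquad t>0.
\]
Separate the pluriharmonic terms of $P$ by writing
\[
P(w)=\Re q(w)+H(w,w),\qquad
H(w,w')=\sum_{\alpha\ne0,\ \beta\neq0}c_{\alpha\beta}\,w^\alpha\,\overline{w'}^{\,\beta},
\]
with $q$ a holomorphic polynomial and $q(0)=0$. Set $p(z,w):=z-q(w)$. This
is the analogue of the Levi polynomial, and it does not depend on any
self-map. In the ball one can take $p=1-\zeta_1$.

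\begin{theorem}\label{domains}
Let $f:D\to D$ be hyperbolic, with $\lambda=\lambda(f)$, and suppose that
an orbit $Z_n=f^{\circ n}(Z_0)$ converges to an admissible point $\xi$.
Then the sequence
\[
\frac{p\circ f^{\circ n}}{\dist(Z_n,\de D)}
\]
converges uniformly on compacta to a nonconstant holomorphic function $g$
with $g\circ f=\lambda^{-1}g$. If $H(w,w)\ge0$ for all $w$, in particular
if $\xi$ is strongly pseudoconvex or $q=0$, then $\Theta:=1/g$ maps $D$
into $\Hr$ and $\Theta\circ f=\lambda\Theta$.

The assumption on the orbit holds for every hyperbolic $f$ if $D$ is
strongly pseudoconvex with $C^2$ boundary, or convex of finite type with
$C^\infty$ boundary.
\end{theorem}

For existence alone, no geometric assumption is needed. Let $c_X$ denote
the Carath\'eodory pseudodistance, normalized as above.

\begin{theorem}\label{manifolds}
Let $f$ be a holomorphic self-map of a connected complex manifold $X$, and
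let $\Lambda:=\exp\big(\lim_n\frac2nc_X(x,f^{\circ n}(x))\big)$. For
$\mu>1$, there is a holomorphic $\Theta:X\to\Hr$ with
$\Theta\circ f=\mu\Theta$ if and only if $\mu\le\Lambda$.
\end{theorem}

On bounded convex domains $c_X=k_X$ by Lempert's theorem \cite{Le}. So the
Valiron equation $\Theta\circ f=\lambda(f)\Theta$ is solvable for every
hyperbolic self-map of every bounded convex domain.

\subsection{An example}

In infinite dimension the Main Theorem covers maps with no special orbit.
Let $s$ be the forward shift on $\ell^2$, let $e_1$ be the first basis
vector, and set
\[
\phi(z,w):=(\lambda z+1,\ \sqrt\lambda\,sw+e_1),\qquad \lambda>1.
\]
Then $\rho\circ\phi=\lambda\rho$. Along any orbit, both $\Re z_n$ and
$\|w_n\|^2$ obey the recursion $u_{n+1}=\lambda u_n+1$. With
$b:=1/(\lambda-1)$ we get
\[
\lim_{n\to\infty}\frac{\|w_n\|^2}{\Re z_n}=\frac{\|w_0\|^2+b}{\Re z_0+b}>0 .
\]

After the estimates of Section \ref{prelim}, the Main Theorem is proved in
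Section \ref{proof}. Theorems \ref{special} and \ref{domains} occupy
Sections \ref{secspecial} and \ref{secdomains}. Section \ref{remarks}
discusses the limits of these results. The Appendix, which is independent
of the rest, contains the proof of Theorem \ref{manifolds}.

\section{Preliminaries on orbits}\label{prelim}

For $Z=(z,w)$ and $Z'=(z',w')$ in $\Hr^N$ define
\[
\K(Z,Z'):=\frac{z+\overline{z'}}2-\la w,w'\ra .
\]
The usual formula for the Kobayashi distance $k$ of the ball (see \cite{GR}
for $N=\infty$) becomes
\begin{equation}\label{cosh}
\cosh k(Z,Z')=\frac{|\K(Z,Z')|}{\sqrt{\rho(Z)\rho(Z')}} .
\end{equation}
Moreover,
\begin{equation}\label{re}
2\,\Re\K(Z,Z')=\rho(Z)+\rho(Z')+\|w-w'\|^2 .
\end{equation}
Together these imply
\begin{equation}\label{harnack}
|\log\rho(Z)-\log\rho(Z')|\le 2k(Z,Z').
\end{equation}

Let $\phi$ satisfy \eqref{julia}. Given $Z$, write
$Z_n=(z_n,w_n):=\phi^{\circ n}(Z)$ and $\rho_n:=\rho(Z_n)$. Primes refer to
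the orbit of a second point $Z'$. Constants may depend on $\phi,Z,Z'$, but
never on $n$ or $m$.

The first lemma says that orbits stay in Koranyi regions. For finite $N$ it
is due to Bracci and Poggi-Corradini \cite{BP}.

\begin{lemma}\label{koranyi}
$|z_n|+\|w_n\|^2\le C\rho_n$.
\end{lemma}

\begin{proof}
By \eqref{julia}, $\rho_j\le\lambda^{j-n}\rho_n$ for $j\le n$. Hence
$\sum_{j\le n}\rho_j\le C\rho_n$ and
$\sum_{j\le n}\sqrt{\rho_j}\le C\sqrt{\rho_n}$. Since
$k(Z_{j+1},Z_j)\le k(Z_1,Z_0)$, formula \eqref{cosh} gives
$|\K(Z_{j+1},Z_j)|\le C\rho_{j+1}$. By \eqref{re},
$\|w_{j+1}-w_j\|\le C\sqrt{\rho_{j+1}}$, and summing gives
$\|w_n\|^2\le C\rho_n$. Therefore $\Re z_n\le C\rho_n$. Finally,
\[
\Im(z_{j+1}-z_j)=2\,\Im\K(Z_{j+1},Z_j)+2\,\Im\la w_{j+1},w_j\ra
=O(\rho_{j+1}),
\]
and summing once more gives $|\Im z_n|\le C\rho_n$.
\end{proof}

\begin{lemma}\label{far}
Uniformly in $n,m\ge0$,
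\[
\K(Z_{n+m},Z'_n)=\tfrac12z_{n+m}\big(1+O(\lambda^{-m/2})\big).
\]
\end{lemma}

\begin{proof}
By \eqref{harnack}, $\rho'_n\le C\rho_n\le C\lambda^{-m}\rho_{n+m}$. Lemma
\ref{koranyi} then gives
\[
\tfrac12|z'_n|+|\la w_{n+m},w'_n\ra|\le
C\rho'_n+C\sqrt{\rho_{n+m}\rho'_n}\le C\lambda^{-m/2}\rho_{n+m},
\]
and $\rho_{n+m}\le|z_{n+m}|$.
\end{proof}

\section{The proof of the Main Theorem}\label{proof}

We prove a more precise statement.

\begin{maintheorem}[Siegel domain version]
Let $1\le N\le\infty$, and let $\phi:\Hr^N\to\Hr^N$ be holomorphic and
satisfy \eqref{julia}. For all $Z,Z'\in\Hr^N$, the three sequences
\begin{equation}\label{three}
\frac{\rho'_n}{\rho_n},\qquad \frac{\K(Z'_n,Z_n)}{\rho_n},\qquad
\frac{z_n}{\rho_n}
\end{equation}
converge to points of $\Hr$. The sequence $\{\sigma_n\}$ converges
uniformly on compacta to a holomorphic map $\sigma:\Hr^N\to\Hr$, we have
$x_{n+1}/x_n\to\lambda$, and $\sigma\circ\phi=\lambda\sigma$.
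\end{maintheorem}

\begin{proof}
We use twice the following form of Cauchy's criterion: a sequence converges
if, for every large $m$, it is within $O(\lambda^{-m/2})$ of a convergent
sequence, uniformly in $n$.

{\sl Step 1: the first sequence.} By \eqref{cosh} and Lemma \ref{far},
applied to the pairs $(Z,Z)$ and $(Z,Z')$, we have for large $m$
\[
\log\frac{\cosh k(Z_{n+m},Z_n)}{\cosh k(Z_{n+m},Z'_n)}
=\frac12\log\frac{\rho'_n}{\rho_n}+O(\lambda^{-m/2}).
\]
For fixed $m$, both distances on the left are non-increasing in $n$, so the
left side converges. Hence $\log(\rho'_n/\rho_n)$ converges.

{\sl Step 2: the second sequence.} Fix $Z$ and consider
$G_n(Z'):=\K(Z'_n,Z_n)/\rho_n$. This function is holomorphic in $Z'$, takes
values in $\Hr$ by \eqref{re}, and satisfies $G_n(Z)=1$. Its modulus
\[
|G_n(Z')|=\sqrt{\rho'_n/\rho_n}\ \cosh k(Z'_n,Z_n)
\]
converges for every $Z'$, by Step 1 and monotonicity. Restrict $G_n$ to the
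intersection of $\Hr^N$ with a complex line through $Z$, which is a convex
planar domain. The restrictions form a normal family. Any two of its limits
have the same modulus and the same value $1$ at $Z$, so they coincide. Thus
$G_n(Z')$ converges to a point of $\Hr$ for every $Z'$.

{\sl Step 3: the third sequence.} Take $Z'=\phi^{\circ m}(Z)$, so that
$Z'_n=Z_{n+m}$. By Lemmas \ref{koranyi} and \ref{far},
\[
\frac{z_{n+m}}{\rho_{n+m}}
=2\,G_n(Z')\,\frac{\rho_n}{\rho'_n}+O(\lambda^{-m/2}).
\]
For fixed $m$, the first term on the right converges by Steps 1 and 2.
Hence $z_n/\rho_n$ converges, and its limit has real part at least $1$.

{\sl Step 4: convergence of $\sigma_n$.} Take $Z=(1,0)$, so that
$x_n=\Re z_n$. For any $Z'$,
\[
\sigma_n(Z')=\frac{z'_n}{\rho'_n}\cdot\frac{\rho'_n}{\rho_n}\cdot
\Big(\Re\frac{z_n}{\rho_n}\Big)^{-1}
\]
converges to a point $\sigma(Z')\in\Hr$. The maps $\sigma_n:\Hr^N\to\Hr$ do
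not increase Kobayashi distances. So they are equicontinuous and locally
uniformly bounded, the convergence is uniform on compacta, and $\sigma$ is
holomorphic.

{\sl Step 5: the multiplier.} By Step 1 and \eqref{julia},
$\rho_{n+1}/\rho_n$ tends to some $\mu\ge\lambda$. By Step 3, $x_{n+1}/x_n$
and $|z_{n+1}/z_n|$ also tend to $\mu$. From
$\sigma_n\circ\phi=(x_{n+1}/x_n)\sigma_{n+1}$ we get
$\sigma\circ\phi=\mu\sigma$.

For any fixed $Y\in\Hr^N$, Lemma \ref{koranyi} gives
$\K(Z_n,Y)=\frac12z_n(1+o(1))$. So by \eqref{cosh} the inequality
$k(Z_{n+1},\phi(Y))\le k(Z_n,Y)$ yields
\[
\frac{\rho(\phi(Y))}{\rho(Y)}\ge
\lim_{n\to\infty}\frac{|z_{n+1}|^2\rho_n}{|z_n|^2\rho_{n+1}}=\mu .
\]
Taking the infimum over $Y$ gives $\lambda\ge\mu$.
\end{proof}

\section{Special orbits and uniqueness}\label{secspecial}

In this section $N<\infty$. Put $L_n(z,w):=(z/x_n,w/\sqrt{x_n})$ and
\[
S_n:=L_n\circ\phi^{\circ n}=(\sigma_n,\eta_n).
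\]
By Lemma \ref{koranyi}, $\{S_n(1,0)\}$ is relatively compact in $\Hr^N$, so
a subsequence $S_{n_j}$ converges to a map $h=(\sigma,\eta):\Hr^N\to\Hr^N$.
By \eqref{three}, the whole sequence
\begin{equation}\label{gram}
\la\eta_n(Z'),\eta_n(Z)\ra=
\frac{\sigma_n(Z')+\overline{\sigma_n(Z)}}2-\frac{\K(Z'_n,Z_n)}{x_n}
\end{equation}
converges, necessarily to $\la\eta(Z'),\eta(Z)\ra$. Since
$\eta_n\circ\phi=\sqrt{x_{n+1}/x_n}\,\eta_{n+1}$, it follows that
\[
\la\eta(\phi(Z')),\eta(\phi(Z))\ra=\lambda\la\eta(Z'),\eta(Z)\ra .
\]
Let $V$ be the linear span of $\eta(\Hr^N)$. The last identity shows that
$\eta\circ\phi=\sqrt\lambda\,U\eta$ for a unitary operator $U$ on $V$. Thus
$h$ maps into $\Hr_V:=\Hr^N\cap(\C\times V)$, and
\[
h\circ\phi=\Phi\circ h,\qquad \Phi(z,w):=(\lambda z,\sqrt\lambda\,Uw).
\]
This is a concrete form of the canonical semi-model of \cite{AB,Ar}, and
the proof of the next lemma is adapted from \cite{Ar}. The additional
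information supplied by \eqref{gram} concerns the position of orbits in the
original coordinates.

\begin{lemma}\label{onto}
$\bigcup_{n\ge0}\Phi^{-n}(h(\Hr^N))=\Hr_V$, and $h(\Hr^N)$ has non-empty
interior in $\Hr_V$.
\end{lemma}

\begin{proof}
The maps $\alpha_n:=\Phi^{-n}\circ h\circ L_n^{-1}:\Hr^N\to\Hr_V$ satisfy
$\alpha_n\circ S_n=h$. Therefore
\[
k\big(\alpha_{n_j}(h(Z)),h(Z)\big)\le k\big(h(Z),S_{n_j}(Z)\big)\to0.
\]
Passing to a subsequence, $\alpha_{n_j}$ converges to a map
$\alpha:\Hr^N\to\Hr_V$ which fixes $h(\Hr^N)$ pointwise.

The complex affine hull $A$ of $h(\Hr^N)$ satisfies $\Phi(A)\subset A$, so
$\Phi(A)=A$. For $(z,w)\in h(\Hr^N)$ we have $\Phi^{-n}(z,w)\to0$, so $A$ is
a linear subspace. Also $\lambda^{-n}\Phi^n(z,w)\to(z,0)$, so $(1,0)\in A$.
Hence $A=\C\times V$. The fixed point set of a holomorphic self-map of the
ball is an affine slice \cite[Thm.~8.2.3]{Ru}, and $\mathcal C$ preserves
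affine slices. So $\alpha$ is the identity on $\Hr_V$.

By Brouwer's theorem, each point of $\Hr_V$ has a neighborhood which, for
large $j$, lies in $\alpha_{n_j}(\Hr_V)\subset\Phi^{-n_j}(h(\Hr^N))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{special}]
(i) By \eqref{gram}, along the orbit of $Z$ we have
$\|w_n\|^2/\Re z_n\to\|\eta(Z)\|^2/\Re\sigma(Z)$. Hence
$\Sigma=\{\eta=0\}$. By Lemma \ref{onto}, for each $\zeta\in\Hr$ there are
$n$ and $Z$ with $h(Z)=(\lambda^n\zeta,0)$.

(ii) The maps $F_n:=\lambda^{-n}\Theta\circ L_n^{-1}$ satisfy
$F_n\circ S_n=\Theta$. So a subsequence of $F_{n_j}$ converges to some
$F:\Hr^N\to\Hr$ with $F\circ h=\Theta$. Then $F\circ\Phi=\lambda F$ on
$h(\Hr^N)$, and by Lemma \ref{onto} on all of $\Hr_V$. In particular
\[
\frac{F(z,0)}z=\lim_{n\to\infty}\frac{F(\lambda^nz,0)}{\lambda^nz}=a,
\]
where $a\ge0$ is the angular derivative of $F(\cdot,0)$ at $\infty$. Since
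$F$ takes values in $\Hr$, $a>0$. Thus $\Theta=a\sigma$ on $\Sigma$.

(iii) If $\Sigma=\Hr^N$, apply (ii). Otherwise $V\ne\{0\}$. Choose a unit
vector $e\in V$ with $Ue=e^{i\theta}e$, put $\beta:=2\theta/\log\lambda$,
and define
\[
F(z,w):=z+e^{-\pi|\beta|/2}\,z^{-i\beta}\la w,e\ra^2 .
\]
The second term has modulus at most $\|w\|^2$, so $F$ maps $\Hr_V$ into
$\Hr$. Also $F\circ\Phi=\lambda F$. Hence $F\circ h$ is a solution. It
equals $\sigma$ on $\Sigma$ but not everywhere, so it is not a multiple of
$\sigma$.
\end{proof}

\section{Domains of finite type}\label{secdomains}

\subsection{The model domain}

We keep the notation of Section \ref{beyond}, and now set
\[
\rho(z,w):=\Re z-P(w),\qquad \Omega:=\{\rho>0\}.
\]
Each $\delta_t$ is an automorphism of $\Omega$, with
$\rho\circ\delta_t=t\rho$ and $p\circ\delta_t=tp$. We use the following
known facts; see also the account in \cite{AF}.
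\begin{itemize}
\item[(a)] $(D',k_{D'})$ is a proper geodesic Gromov hyperbolic space, and
the identity extends to a homeomorphism of its Gromov compactification onto
$\overline{D'}$ \cite{BB,Zi}. The same holds for bounded strongly
pseudoconvex domains with $C^2$ boundary \cite{BB}. In such a space every
quasi-geodesic ray has an endpoint, and two such rays with the same
endpoint are at finite Hausdorff distance \cite[III.H]{BH}.
\item[(b)] $\Omega$ is convex and contains no complex line. Hence it is
complete hyperbolic, and any two of its points lie on a complex geodesic
\cite{Le,BS}.
\item[(c)] As $t\to\infty$, the convex domains $\delta_t(D')$ eventually
contain each compact subset of $\Omega$, and $k_{\delta_t(D')}\to k_\Omega$
uniformly on compacta \cite[\S4]{Zi}.
\end{itemize}
Gromov's four-point condition passes to the limit in (c), so $\Omega$ is
Gromov hyperbolic too. Moreover, for each $R$ and all large $t$, the
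$k_{\delta_t(D')}$-ball of radius $R$ about $(1,0)$ lies in the closed
$k_\Omega$-ball of radius $R+1$. Indeed, by (c) a geodesic from $(1,0)$ of
length at most $R$ cannot reach the boundary of the latter ball.

The next two lemmas replace Lemma \ref{far}. They are variants, at the
point at infinity of $\Omega$, of the results on approaching geodesics and
horofunctions in \cite{AFGG,AF}.

\begin{lemma}\label{axis}
Let $\gamma:\Hr\to\Omega$ be holomorphic, with
$\sup_{s\ge1}k_\Omega(\gamma(s),(s,0))<\infty$. Then there is $a>0$ such
that $\delta_{1/s}\gamma(s)\to(a,0)$ as $s\to+\infty$.
\end{lemma}

\begin{proof}
The maps $\gamma_s(\zeta):=\delta_{1/s}\gamma(s\zeta)$, $s\ge1$, form a
relatively compact family of maps into $\Omega$. The set $\mathcal L$ of
their limits as $s\to\infty$ is compact, and it is invariant under
$\psi\mapsto\delta_{1/s}\psi(s\,\cdot)$ for every $s>0$. Let
$\psi=(\psi_1,\psi_2)\in\mathcal L$. By the Julia-Wolff theorem,
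$\psi_1(\zeta)=a\zeta$, where $a$ is the angular derivative of
$\pi_1\circ\gamma$ at $\infty$. Necessarily $a>0$.

The function $\rho\circ\gamma$ is positive and superharmonic, so its Riesz
measure $\nu$ satisfies
\[
\int_\Hr\log\Big|\frac{\zeta+1}{\zeta-1}\Big|\,d\nu(\zeta)<\infty .
\]
If $E\subset\Hr$ is compact and $s$ is large, the integrand is at least
$c_E/s$ on $sE$, with $c_E>0$. Hence $\nu(sE)/s\to0$. This number is the
Riesz mass of $\rho\circ\gamma_s$ on $E$. Therefore $\rho\circ\psi$ is
harmonic, and so is $P\circ\psi_2$.

Let $\ell$ be the real affine function tangent to $P$ at $\psi_2(1)$. The
harmonic function $(P-\ell)\circ\psi_2$ is non-negative and vanishes at
$1$, so it vanishes identically. The zero set of the non-negative convex
polynomial $P-\ell$ is a real affine subspace. It contains $\psi_2(\Hr)$,
hence every complex line tangent to this curve. On such a line $P$ is
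affine and non-negative, so it is constant, and this would produce a
complex line in $\Omega$. Thus $\psi_2$ is constant. Since $\mathcal L$ is
compact and invariant under all dilations, the constant is $0$.
\end{proof}

\begin{lemma}\label{busemann}
Let $T_j\to\infty$, let $\{W_j\}$ be relatively compact in $\Omega$, and
put $Y_j:=\delta_{T_j}W_j$. Then for all $Z,Z'\in\Omega$,
\[
k_\Omega(Z,Y_j)-k_\Omega(Z',Y_j)\longrightarrow
\frac12\log\frac{\rho(Z')}{\rho(Z)} .
\]
\end{lemma}

\begin{proof}
Write $Z=(z,w)$. The map $\zeta\mapsto(\zeta+P(w),w)$ is a complex geodesic
$\Hr\to\Omega$. Indeed, by convexity the function
\[
(\tilde z,\tilde w)\mapsto \tilde z-P(w)-2\,\de P(w)(\tilde w-w)
\]
maps $\Omega$ into $\Hr$, and it is a left inverse. Applying
$\delta_{1/s}$, we also see that $k_\Omega((s+P(w),w),(s,0))\to0$ as
$s\to+\infty$. Therefore
\begin{equation}\label{onaxis}
k_\Omega(Z,(s,0))=k_\Hr(z-P(w),s)+o(1)=\frac12\log\frac s{\rho(Z)}+o(1).
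\end{equation}

Take complex geodesics $\gamma_j:\Hr\to\Omega$ with $\gamma_j(1)=Z'$ and
$\gamma_j(s_j)=Y_j$, where $s_j>1$. Then $s_j\to\infty$. The geodesic
segments $\gamma_j([1,s_j])$ and $[1,T_j]\times\{0\}$ have corresponding
endpoints at bounded distance. By Gromov hyperbolicity,
$k_\Omega(\gamma_j(s),(s,0))\le C$ for $1\le s\le s_j$.

Any subsequence of $\{\gamma_j\}$ has a further subsequence converging to a
complex geodesic $\gamma$, to which Lemma \ref{axis} applies. Thus
$k_\Omega(\gamma(s),(as,0))\to0$. Comparing
$k_\Omega(Z',\gamma(s))=\frac12\log s$ with \eqref{onaxis} gives
$a=\rho(Z')$. Along this subsequence, the triangle inequality through
$\gamma_j(s)$ gives, for every $s\ge1$,
\[
\limsup_{j}\big[k_\Omega(Z,Y_j)-k_\Omega(Z',Y_j)\big]\le
k_\Omega(Z,\gamma(s))-\tfrac12\log s .
\]
By \eqref{onaxis}, the right side tends to $\frac12\log(\rho(Z')/\rho(Z))$
as $s\to\infty$. This bounds the upper limit of the whole sequence.
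Exchanging $Z$ and $Z'$ finishes the proof.
\end{proof}

We also need a form of Royden's localization principle.

\begin{lemma}\label{local}
Let $R,\varepsilon>0$. If $Z\in D$ is close enough to $\xi$ and
$k_D(Z,Z')<R$, then $Z'\in D'$ and
$k_D(Z,Z')\le k_{D'}(Z,Z')\le(1+\varepsilon)k_D(Z,Z')$.
\end{lemma}

\begin{proof}
Suppose that $\psi_j:\D\to D$ are holomorphic and $\psi_j(0)\to\xi$. Any
limit $\psi$ maps a neighborhood of $0$ into $\overline{D'}$, and hence, by
the minimum principle for $\Re z$, into $\de D'$. This boundary contains no
analytic disc, so $\psi\equiv\xi$. It follows that the Kobayashi-Royden
metrics satisfy $\kappa_{D'}\le(1+\varepsilon)\kappa_D$ in some
neighborhood $O$ of $\xi$ in which $D$ and $D'$ agree.

By (a), if $Z$ is close to $\xi$, the closed $k_{D'}$-ball of radius
$(1+\varepsilon)R$ about $Z$ lies in $O$. A path from $Z$ of
$\kappa_D$-length less than $R$ therefore cannot leave this ball, and its
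$\kappa_{D'}$-length is at most $1+\varepsilon$ times its
$\kappa_D$-length. This gives the second inequality. The first holds
because $D'\subset D$.
\end{proof}

\subsection{The proof of Theorem \ref{domains}}

Since a subadditive sequence $b_m$ satisfies $\lim b_m/m=\inf b_m/m$, we
have
\begin{equation}\label{quasi}
\frac m2\log\lambda\le k_D(Z_n,Z_{n+m})\le m\,k_D(Z_0,Z_1).
\end{equation}
So the orbit is a quasi-geodesic ray in $D$, and the last assertion of the
theorem follows from (a). We turn to the convergence. Throughout, $n$ is
large.

{\sl Step 1: rescaling.} By Lemma \ref{local} and monotonicity, for all
$Z,Z'\in D$ the limit
\[
k_\infty(Z,Z'):=\lim_n k_D(f^{\circ n}(Z),f^{\circ n}(Z'))
=\lim_n k_{D'}(f^{\circ n}(Z),f^{\circ n}(Z'))
\]
exists. By \eqref{quasi} and the same lemma, a tail of $\{Z_n\}$ is a
quasi-geodesic ray in $D'$ ending at $\xi$.

The slice $D'\cap\{w=0\}$ contains a disc $\{|z-r|<r\}$, and
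$D'\subset\{\Re z>0\}$. Hence
\begin{equation}\label{segment}
k_{D'}((s,0),(s',0))=\tfrac12|\log(s/s')|+O(1),\qquad 0<s,s'\le r.
\end{equation}
So the normal segment is another quasi-geodesic ray ending at $\xi$. By (a)
there are $t_n\to\infty$ with
\begin{equation}\label{shadow}
k_{D'}(Z_n,(1/t_n,0))\le C .
\end{equation}
Then $\delta_{t_n}Z_n$ stays in a compact subset of $\Omega$, so
$t_n\rho(Z_n)$ is bounded above and away from zero. Changing $C$, we may
therefore take $t_n=1/\rho(Z_n)$.

By \eqref{segment} and \eqref{shadow}, $|\log(t_{n+m}/t_n)|$ differs from
$2k_{D'}(Z_n,Z_{n+m})$ by a bounded amount. As a function of $m$, the
quantity $\log(t_{n+m}/t_n)$ thus has uniformly bounded jumps and has
absolute value at least $m\log\lambda-C$. Beyond a value of $m$ independent
of $n$ it cannot change sign, and it tends to $+\infty$. Consequently
\begin{equation}\label{growth}
\log\frac{t_{n+m}}{t_n}=2k_{D'}(Z_n,Z_{n+m})+O(1)\ge m\log\lambda-C ,
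\end{equation}
uniformly in $n$ and $m\ge0$.

Put $S_n:=\delta_{t_n}\circ f^{\circ n}$. By Lemma \ref{local} and
\eqref{shadow}, on each compact subset of $D$ these maps are eventually
defined and take values in a fixed compact subset of $\Omega$. Let
$\mathcal S$ be the set of their limits $S:D\to\Omega$. There is a compact
set $E\subset\Omega$ which contains $S_n(Z_0)$ for all large $n$, and
$\rho(S(Z_0))=1$ for all $S\in\mathcal S$.

{\sl Step 2: $\rho\circ S$ does not depend on $S\in\mathcal S$.} Let
$S=\lim S_{n_j}$, and fix $Z\in D$ and $m\ge0$. We have
\[
\delta_{t_n}Z_{n-m}=\delta_{t_n/t_{n-m}}S_{n-m}(Z_0).
\]
By \eqref{growth}, along a subsequence of $\{n_j\}$ these points converge
to a point $Y_m=\delta_{T_m}W_m$, with $W_m\in E$ and
$T_m\ge e^{-C}\lambda^m$. Passing to the limit in
$k_{D'}(Z_{n-m},Z_n)-k_{D'}(Z_{n-m},f^{\circ n}(Z))$ by means of (c), we
obtain
\[
k_\infty(Z_0,Z_m)-k_\infty(Z_0,f^{\circ m}(Z))
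=k_\Omega(Y_m,S(Z_0))-k_\Omega(Y_m,S(Z)).
\]
By Lemma \ref{busemann}, the right side tends to $\frac12\log\rho(S(Z))$ as
$m\to\infty$. The left side does not involve $S$, which proves the claim.

In particular $t_n/t_{n+1}=\rho(S_n(Z_1))$ converges to a positive number
$1/\mu$. By \eqref{growth}, $2k_\infty(Z_0,Z_m)=m\log\mu+O(1)$. By
\eqref{quasi},
\[
m\log\lambda\le2k_\infty(Z_0,Z_m)\le2k_D(Z_0,Z_m)=m\log\lambda+o(m).
\]
Hence $\mu=\lambda$. Since
$S_n\circ f^{\circ m}=\delta_{t_n/t_{n+m}}\circ S_{n+m}$, we conclude that
\begin{equation}\label{shift}
\delta_{\lambda^m}\circ S\circ f^{\circ m}\in\mathcal S
\qquad\text{for all } S\in\mathcal S,\ m\ge0.
\end{equation}

{\sl Step 3: $p\circ S$ does not depend on $S\in\mathcal S$.} We polarize
$\rho$, as in Calabi's diastasis. For $Y=(z,w)$ and $Y'=(z',w')$ set
\[
\K(Y,Y'):=\frac{p(Y)+\overline{p(Y')}}2-H(w,w').
\]
Then $\K(Y,Y)=\rho(Y)$ and $\K(Y,0)=\frac12p(Y)$. The function
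$\K(S(Z),S(Z'))$ is holomorphic in $Z$ and antiholomorphic in $Z'$, so it
is determined by its restriction $\rho\circ S$ to the diagonal. By Step 2
it does not depend on $S$. By \eqref{shift},
$S(Z_m)\in\delta_{\lambda^{-m}}(E)$, so $S(Z_m)\to0$. Therefore
\[
p(S(Z))=2\lim_{m\to\infty}\K(S(Z),S(Z_m))
\]
does not depend on $S$ either.

It follows that the whole sequence $p\circ S_n=t_n\,p\circ f^{\circ n}$
converges uniformly on compacta to a function $g_0$. By \eqref{shift},
$g_0\circ f=\lambda^{-1}g_0$. By \eqref{normal}, the defining function at
$Z_n$ equals $(1+o(1))/t_n$, so $t_n\dist(Z_n,\de D)$ has a positive limit.
Hence the sequence in the theorem converges to a positive multiple $g$ of
$g_0$. If $H(w,w)\ge0$ for all $w$, then $\Re g_0\ge\rho\circ S>0$, so
$1/g$ maps $D$ into $\Hr$.

{\sl Step 4: $g$ is not constant.} In view of the functional equation, it
is enough to show that $g_0\not\equiv0$. Fix $S\in\mathcal S$. The maps
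\[
\gamma_n(\zeta):=\delta_{\lambda^n}S(\zeta/t_n,0)
\]
take values in $\Omega$ and are defined on the discs
$\{|\zeta-rt_n|<rt_n\}$, which exhaust $\Hr$. Fix $m\ge0$. By
\eqref{shadow}, the point $\gamma_n(t_n/t_{n-m})$ is within distance $C$ of
$\delta_{\lambda^n}S(Z_{n-m})$, which lies in $\delta_{\lambda^m}(E)$ by
\eqref{shift}. Since $t_n/t_{n-m}\to\lambda^m$, a subsequence of
$\{\gamma_n\}$ converges to a map $\gamma:\Hr\to\Omega$ with
\[
\sup_{m\ge0}k_\Omega(\gamma(\lambda^m),(\lambda^m,0))<\infty .
\]
Every $s\ge1$ is within a bounded distance in $\Hr$ of some $\lambda^m$, so
Lemma \ref{axis} applies and gives $p(\gamma(s))/s\to a>0$. But
$p(\gamma_n(\zeta))=\lambda^ng_0(\zeta/t_n,0)$. Hence $g_0\not\equiv0$.
\qed

\section{Further remarks and open questions}\label{remarks}

{\bf 1.} In Theorem \ref{domains}, $p$ cannot be replaced by its linear
part, even in a strongly convex domain. Let $D$ be the image of the ball
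$\{|1-z|^2+|w|^2<1\}$ under $(z,w)\mapsto(z+\varepsilon w^2,w)$, with
$\varepsilon>0$ small. Transfer to $D$ the automorphism
$(u,v)\mapsto(\lambda u,i\sqrt\lambda\,v)$ of $\Hr^2$, through
$z=2/(u+1)$ and $w=2v/(u+1)$. The first coordinate of the $n$-th iterate is
\[
\lambda^{-n}\big(2/u+(-1)^n4\varepsilon v^2/u^2+o(1)\big),
\]
so the renormalized sequence oscillates when $v\ne0$.

{\bf 2.} The convergence does not extend as it stands to all convex
domains, although the existence of a solution does. For the map
$(z_1,z_2)\mapsto(\lambda z_2,\lambda z_1)$ of $\Hr\times\Hr$, with base
point $(1,1)$, the sequence \eqref{val} alternates between $z_1$ and $z_2$.

{\bf 3.} Hyperbolicity cannot be dropped. In one variable, Pommerenke
\cite{Po} proved that the variant $(\pi_1\circ\phi^{\circ n}-iy_n)/x_n$,
where $x_n+iy_n$ is the first coordinate of the base orbit, converges in
the parabolic case too. In $\Hr^2$, let $T(z,w):=(z+2w+1,w+1)$,
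$\psi(z,w):=(z+i,-w)$ and $\phi:=T\circ\psi\circ T^{-1}$, with base point
$(1,0)$. At the point $T(z,0)$ Pommerenke's sequence equals
$(z+1)/(3-2(-1)^n)$, which diverges.

{\bf 4.} At a weakly pseudoconvex point $H(w,w)$ can change sign, as it
does for $P(w)=(\Re w)^4$. Theorem \ref{domains} then gives a nonconstant
solution, but we do not assert that it has positive real part. If $D$ is
convex, Theorem \ref{manifolds} provides one that does. We do not know
whether, at such points, a solution with positive real part can always be
obtained by renormalizing $\tilde p\circ f^{\circ n}$ for some function
$\tilde p$ independent of $f$.

\section{Appendix: the Valiron equation on complex manifolds}

We prove Theorem \ref{manifolds} by combining Karlsson's choice of record
times \cite{Ka} with the resolvent argument familiar from the Krein-Rutman
theory of positive operators.

\begin{proof}[Proof of Theorem \ref{manifolds}]
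If $\Theta\circ f=\mu\Theta$, then
\[
c_X(x,f^{\circ n}(x))\ge k_\Hr(\Theta(x),\mu^n\Theta(x))\ge\frac n2\log\mu,
\]
so $\mu\le\Lambda$. Conversely, assume $\Lambda>1$. It is enough to solve
the equation for $\mu=\Lambda$, because the powers $\Theta^\alpha$,
$0<\alpha\le1$, then give the other values.

Fix $o\in X$ and put $o_n:=f^{\circ n}(o)$ and $a_n:=e^{2c_X(o,o_n)}$, so
that $a_n^{1/n}\to\Lambda$. Let $\mathcal P$ be the compact family of
holomorphic maps $F:X\to\Hr$ with $F(o)=1$. Every $F\in\mathcal P$
satisfies
\[
\Re F(y)\le e^{2c_X(x,y)}\Re F(x),\qquad |F(y)|\le e^{2c_X(o,y)}.
\]

Let $1<s<\Lambda$. Since $a_ns^{-n}\to\infty$, there are arbitrarily large
$M$ such that $a_Ms^{-M}\ge a_js^{-j}$ for all $j\le M$. By the definition
of $c_X$, some $F\in\mathcal P$ has $F(o_M)=a_M$. Since
$c_X(o_n,o_M)\le c_X(o,o_{M-n})$, this function satisfies
\[
\Re F(o_n)\ge a_M/a_{M-n}\ge s^n,\qquad 0\le n\le M.
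\]
Letting $s\to\Lambda$ and $M\to\infty$, we obtain by compactness one
$F\in\mathcal P$ with $\Re F(o_n)\ge\Lambda^n$ for all $n$.

For $r>\Lambda$, the series
\[
G_r:=\sum_{n\ge0}r^{-n}F\circ f^{\circ n}
\]
converges uniformly on compacta, because
$|F(f^{\circ n}(x))|\le a_ne^{2c_X(o,x)}$. It satisfies
$G_r\circ f=r(G_r-F)$, and $b_r:=\Re G_r(o)\ge\sum_n(\Lambda/r)^n$ tends to
$\infty$ as $r\downarrow\Lambda$. The functions
$\Theta_r:=(G_r-i\,\Im G_r(o))/b_r$ belong to $\mathcal P$, and
\[
\Re\Theta_r\circ f=r\,\Re\Theta_r-\frac r{b_r}\,\Re F .
\]
Let $\Theta_*\in\mathcal P$ be a limit of $\Theta_r$ as
$r\downarrow\Lambda$. Then $\Re\Theta_*\circ f=\Lambda\,\Re\Theta_*$, so
$\Theta_*\circ f=\Lambda\Theta_*+ib$ for some $b\in\R$. The map
$\Theta:=\Theta_*+ib/(\Lambda-1)$ takes values in $\Hr$ and satisfies
$\Theta\circ f=\Lambda\Theta$.
\end{proof}

\end{document}
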